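\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gmax}{g_{\max}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\cov}{pack}
\DeclareMathOperator{\Cov}{Pack}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\loss}{loss}

\title{Robust Secretary Algorithms for Arbitrary Packing Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

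\begin{document}
\maketitle

\begin{abstract}
In the Byzantine secretary model, a hidden set of green items arrives at uniformly random times, mixed with any number of red items whose arrival times are adversarial. Algorithms that compete with the green optimum are known for packing integer programs with large budgets and for matroids. It was not known whether such structure is needed.

We show that every packing problem has a robust algorithm. For any downward-closed constraint and any monotone subadditive objective, both revealed online, we give an $O(\log^5 n)$-competitive algorithm. This covers all packing integer programs, whatever their budgets and number of rows. When the constraint is known in advance, we show that the optimal ratio is $\Theta(\log n)$ for unit values, and lies between $\Omega(\log^2 n/\log\log n)$ and $O(\log^2 n)$ for additive values. Without red items the ratio for additive values is $\Theta(\log n)$. So for known constraints, robustness costs one logarithmic factor, up to $\log\log n$.
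\end{abstract}

\section{Introduction}

In an online packing problem, $n$ items arrive one at a time. An algorithm must accept or reject each item on arrival, and the accepted set must remain feasible. A basic example is the \emph{packing integer program} (PIP)
\[
\max\{\langle c,x\rangle \mid Ax\le b,\ x\in\{0,1\}^n\},
\]
where $A\in[0,1]^{d\times n}$ is revealed column by column and every budget $b_i$ is at least $1$. If $d$ and $b$ are unrestricted, PIPs describe every \emph{downward-closed} family that contains the singletons.

When the arrival order is adversarial, the competitive ratio is polynomial in $n$, even for unit values and the independent sets of a known graph~\cite{BFL06}. A uniformly random order helps greatly. Rubinstein~\cite{Rub16} gave a polylogarithmic ratio for every downward-closed constraint, and the optimal ratio for additive values is now known to be $\Theta(\log n)$~\cite{RS26,Zha26}. These algorithms trust the beginning of the input to be a fair sample of the rest. An adversary who controls some arrival times can plant a large feasible decoy in this sample, and the algorithm then waits for a continuation that never comes.

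The \emph{Byzantine secretary} model~\cite{BGSZ20,KM20} captures such attacks. Each item is secretly \emph{green} or \emph{red}. The adversary fixes the instance, the colors and the red arrival times. Each green item then arrives at an independent uniform time in $[0,1]$. The algorithm competes with the best set of green items, however many red items there are.

Bradac, Gupta, Singla and Zuzic~\cite{BGSZ20} gave robust algorithms for a large knapsack and for matroids. Argue, Gupta, Molinaro and Singla~\cite{AGMS22} asked whether online resource allocation can be made robust, and obtained a constant ratio for PIPs with large budgets. Ghuge, Singla and Wang~\cite{GSW25} improved this to a $(1-\eps)$-approximation. These results rely on the slack of large budgets or on matroid exchange. We know of no subpolynomial ratio for general constraints, or for PIPs with unit budgets. This leaves two questions.
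\begin{quote}
\emph{Does every packing problem have a robust algorithm? If so, how much does robustness cost?}
\end{quote}
We answer the first question positively. For known constraints we answer the second up to a factor of $\log\log n$.

\subsection{Our Results}

Throughout, $\cF$ is a downward-closed family that contains all singletons, and the objective $f$ is monotone and subadditive with $f(\emptyset)=0$. Let $\cG$ be the set of green items, and let $\gmax$ be the green item of largest singleton value. No algorithm can compete with $\gmax$ itself~\cite{BGSZ20}, so we use the standard benchmark
\[
\OPT:=\max\{f(S)\mid S\in\cF,\ S\subseteq \cG\setminus\{\gmax\}\}.
\]
A randomized algorithm is \emph{$\rho$-competitive} if its expected value is at least $\OPT/\rho$. It knows $n$. Red items with equal arrival times are presented in a fixed order.

In the \emph{unit-value} problem, at most $n$ items arrive and the goal is to accept as many as possible. There we compete with the size $k$ of the largest feasible green set, with no item removed.

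\medskip\noindent\textbf{Unknown Constraints.}
Suppose first that $\cF$ and $f$ can be queried only on sets of items that have arrived. This is the setting of online PIPs.

\begin{theorem}[Robust Algorithm for Every Packing Problem]\label{thm:unknown}
The Byzantine secretary problem with an unknown downward-closed constraint and an unknown monotone subadditive objective has an $O(\log^5 n)$-competitive algorithm. For unit values the ratio is $O(\log^4 n)$.
\end{theorem}

The ratio does not depend on the number of rows, the budgets, the range of values or the fraction of red items. The algorithm is explicit and is given in \S\ref{sec:unknown}.

\medskip\noindent\textbf{Known Constraints.}
Now suppose that $\cF\subseteq 2^{[n]}$ is given in advance, and that each item reveals its name and its value on arrival. In the unit-value problem, an unknown subset of $[n]$ arrives.

\begin{theorem}[Known Constraints]\label{thm:known}
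The Byzantine secretary problem with a known downward-closed constraint has an $O(\log n)$-competitive algorithm for unit values, and an $O(\log^2 n)$-competitive algorithm for additive values.
\end{theorem}

For unit values, this matches the guarantee that \cite{Rub16} obtained with no red items. Both bounds are optimal or nearly so.

\begin{theorem}[The Price of Robustness]\label{thm:lower}
There are known downward-closed constraints on which every algorithm has ratio $\Omega(\log n)$ for unit values, and others on which every algorithm has ratio $\Omega(\log^2 n/\log\log n)$ for additive values.
\end{theorem}

Together with the $O(\log n)$ algorithm of~\cite{RS26}, this separates Byzantine arrivals from random order. Theorems~\ref{thm:known} and~\ref{thm:lower} are proved in \S\ref{sec:known} and \S\ref{sec:lower}.

As in the random-order work on general constraints, we place no limit on computation. Our first algorithm solves offline packing problems exactly, and the second comes from the minimax theorem. We do not determine the best exponent for unknown constraints, and we leave the $\log\log n$ gap open.

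\subsection{Our Techniques}

A random value threshold reduces both upper bounds to unit values at the cost of one logarithm, as in~\cite{Rub16,RS17}. We describe the unit-value algorithms.

\paragraph{Unknown constraints.}
We keep a \emph{pool} of past items that stand in for the green items still to come. In each round we pack half of a sample of the pool into several bins, each a feasible set. We withdraw the sample gradually and offer the available room to arriving items. If many arrivals are placed, then a random bin is a good solution.

If few are placed, we have found a test, namely whether an item fits, that a constant fraction of the pool passes but few arrivals pass. We then \emph{swap}: the pool items that pass are dropped, and the arrivals that pass are added. The pool shrinks by a constant factor. Its green content is preserved, because a green item that has not influenced the test is at least as likely to arrive in this round as to be in the pool. After a successful round we shrink the pool by a different rule, which loses green items only in proportion to what the round earned. After $O(\log n)$ rounds the pool is nearly empty, so the rounds must have earned a lot.

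The union bound over short acceptance histories that we use is due to Rubinstein~\cite{Rub16}. Testing whether an item belongs to the optimum of a sample plus that item goes back to~\cite{Cla95,KRTV14}.

\paragraph{Known constraints.}
As in the single-item algorithm of~\cite{BGSZ20}, the minimax theorem lets us assume a known prior on instances. At a random time we draw a fictitious green solution from the posterior. We reveal its items gradually, and couple them with the real arrivals over a window of length $\Theta(1/\log n)$.

About $k/\log n$ samples from the green solution carry less information than its $k$ arrivals. Hence the predicted arrival rate of an item is usually large enough for the coupling to succeed. Red items can soon refute the fictitious solution as a whole, but in a typical window they change little about any single item. The last difficulty is that the coupling lets real arrivals steer the fictitious solution toward items that are about to disappear. We show that one further sample from it remains almost independent of all the arrivals.

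\paragraph{Lower bound.}
Red decoys leave the algorithm only $O(1/\log n)$ time after its first acceptance, as in the pick-a-winner problem of~\cite{AAFL96}. A layered code, adapted from the prophet lower bound of~\cite{RS26}, lets it collect only one value class at a time. The two losses multiply.

\subsection{Further Related Work}

Secretary problems with general constraints were introduced in~\cite{BIK07}, with a lower bound of $\Omega(\log n/\log\log n)$. Rubinstein and Singla~\cite{RS17} gave a polylogarithmic ratio for subadditive objectives in random order. For prophet inequalities with general constraints, the optimal ratio is $\Theta(\log^2 n/\log\log n)$~\cite{RS26,Zha26}. Related models of corrupted random order appear in~\cite{KM20}, where the adversarial items come in bursts, and in~\cite{GKRS20}, which studies streaming algorithms.

\section{Byzantine Secretary for Unknown Constraints}\label{sec:unknown}

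\subsection{Algorithm Outline}

We first reduce to unit values. The proof of the reduction is in \S\ref{sec:reduction}.

\begin{lemma}[Reduction to Unit Values]\label{lem:reduction}
A $\rho$-competitive unit-value algorithm for all unknown constraints gives an $O(\rho\log n)$-competitive algorithm for unknown constraints and subadditive objectives. The same holds for known constraints and additive objectives.
\end{lemma}

It remains to prove the unit-value bound of Theorem~\ref{thm:unknown}. Fix a largest feasible green set $J$ and let $k=|J|\ge1$. We may assume $n\ge3$. Set
\[
R:=\lceil 10\ln n\rceil,\qquad \delta:=1/R,\qquad w:=1/(R+1),
\]
and split $[0,1]$ into intervals $I_0,\dots,I_R$ of length $w$. The first pool $P_1$ consists of the items that arrive in $I_0$. For $i=1,\dots,R$, round $i$ runs during $I_i$, places some arrivals in bins, and produces the pool $P_{i+1}$.

The rounds are simulations. With probability $1/2$ our algorithm accepts just the first item. Otherwise it picks a uniformly random round, picks a uniformly random bin at the start of that round, and accepts the items placed in that bin.

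\subsection{Algorithm for a Single Round}

Let $W=(W_1,\dots,W_M)$ be a tuple of feasible sets, called \emph{bins}. For a set $A$ of other items, let $\cov(W,A)$ be the largest number of items of $A$ that can be distributed among the bins so that every bin stays feasible. Adding an item to $A$ raises this number by $0$ or $1$. Write $\cov_M(A)$ for the case of $M$ empty bins. Let $\Cov_M(A)\subseteq A$ be the set of items used by a maximizer in this case, chosen by a fixed rule. For $M=0$ it is empty. A \emph{$\delta$-sample} of a set contains each of its items independently with probability $\delta$.

\begin{algorithm}[h]
\caption{Round $i$}\label{alg:round}
\begin{algorithmic}[1]
\State Let $T$ be a $\delta$-sample of $P_i$. Give each $e\in P_i$ an independent uniform \emph{departure time} $\sigma_e\in I_i$, and let $T(s):=\{e\in T\mid\sigma_e>s\}$.
\State Let $M\ge1$ be least with $\cov_M(T)\ge|T|/2$. Let $m:=\lfloor |T|/(300\ln n)\rfloor+1$. Start with $M$ empty bins $W$.
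\State Say that $e$ \emph{fits} at time $s$ if $\cov(W,T(s)+e)>\cov(W,T(s))$ for the current $W$.
\For{each item $e$ arriving at a time $s\in I_i$, while fewer than $m$ items are placed}
\State If $e$ fits, then with probability $\delta$ place it in the bin that it occupies in a maximizer for $\cov(W,T(s)+e)$.
\EndFor
\If{fewer than $m$ items were placed} (the round \emph{fails})
\State\label{line:swap} Let $P_{i+1}$ consist of the items $e\in P_i\setminus T$ that did not fit at time $\sigma_e$, and the items of $I_i$ that fit on arrival but were not placed.
\Else{} (the round \emph{succeeds})
\State Let $T'$ be a $\delta$-sample of $P_i\setminus T$.
\State\label{line:filter} Let $P_{i+1}:=\{e\in P_i\setminus(T\cup T')\mid e\in\Cov_{M-1}(T'+e)\}$.
\EndIf
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:round} describes round $i$. The bins are always feasible, and all queries involve items that have arrived. Let $\gain_i$ be $m/M$ if the round succeeds and $0$ otherwise. A random bin of round $i$ has expected size at least $\E[\gain_i]$. Let $\loss_i$ be the number of items of $J$ that lie in $P_i\setminus(T\cup T')$ and are rejected by the test in line~\ref{line:filter}. It is $0$ in a failed round.

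\subsection{Analysis}

We show that the pool shrinks, that it loses green items essentially only through $\loss_i$, and that $\gain_i$ pays for $\loss_i$. We twice use the following identity. If $T'$ is a $\delta$-sample of a fixed set $P$, then for every function $\varphi$,
\begin{equation}\label{eq:loo}
\E\sum_{e\in P\setminus T'}\varphi(e,T'+e)=\frac{1-\delta}{\delta}\;\E\sum_{e\in T'}\varphi(e,T').
\end{equation}

\begin{lemma}[The Pool Shrinks]\label{lem:shrink}
$\E|P_{i+1}|\le 0.9\,\E|P_i|+O(\log^2 n)$.
\end{lemma}

\begin{proof}
Condition on all arrival times and on the earlier rounds, and let $p:=|P_i|$. Until $m$ items are placed, each arrival that fits is placed with probability $\delta$. So the expected number of arrivals that join the pool is at most $\E[m]/\delta\le p/300+R$.

If $\delta p\le C\ln n$, for a large constant $C$, then $p=O(\log^2 n)$ and we are done. Assume $\delta p>C\ln n$. It suffices to show that in expectation at most $(7/8+1/100)p$ items of $P_i$ remain.

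\paragraph{Failed rounds.}
Track the quantity $\cov(W,T(s))$ through $I_i$. It starts at $\cov_M(T)\ge|T|/2$ and ends at $0$. Placing an item does not change it: it cannot increase, and the maximizer used for the placement shows that it does not decrease. When $e\in T$ departs, it drops by one if $e$ fits at time $\sigma_e$, and is otherwise unchanged. Therefore
\begin{equation}\label{eq:fit}
\text{at least $|T|/2$ items of $T$ fit at their departure times.}
\end{equation}
Let $\phi$ be the number of items of $P_i$, sampled or not, that fit at their departure times. We claim that $\phi>p/8$ with probability at least $1-1/200$.

Fix the departure times. A \emph{history} consists of $M$ and the sequence of (item, bin) placements. It determines $W$ at all times. If $|T|\le2\delta p$, then there are at most $\delta p/(150\ln n)+1$ placements, and the number of such histories is at most
\[
n\cdot(n^2+1)^{\delta p/(150\ln n)+1}\le n^4e^{\delta p/50}.
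\]
Fix one history, define fitting with respect to it, and reveal membership in $T$ in order of decreasing departure time. Whether $e$ fits at time $\sigma_e$ is determined before its own membership is revealed. So each item that fits joins $T$ with conditional probability $\delta$. By a Chernoff bound, the probability that at most $p/8$ items fit and at least $\delta p/4$ of them join $T$ is at most $e^{-\delta p/24}$. A union bound over histories and~\eqref{eq:fit} give
\[
\PP(\phi\le p/8)\le \PP\big(|T|\notin[\delta p/2,\,2\delta p]\big)+n^4e^{\delta p/50-\delta p/24}\le 1/200.
\]
A failed round keeps at most $p-\phi$ items of $P_i$.

\paragraph{Successful rounds.}
Let $g(j):=\E\cov_j(T)$, and let $j^*$ be least with $g(j^*)>3\delta p/4$. It exists because $g(p)=\delta p$. The variable $\cov_{j^*}(T)-|T|/2$ has mean above $\delta p/4$, and changes by $1/2$ when one item is added or removed. Its variance is at most $\delta p/4$ by the Efron--Stein inequality. So it is negative with probability at most $4/(\delta p)\le1/200$.

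When it is nonnegative, we have $M\le j^*$. Condition on $T$ and on success. Since $T'$ is a $\delta$-sample of a subset of $P_i$, identity~\eqref{eq:loo} bounds the expected number of items kept by
\[
\E\cov_{M-1}(T')/\delta\le g(M-1)/\delta\le 3p/4 .
\]
Thus, outside two events of total probability $1/100$, the expected number of items kept is at most $7p/8$ whether the round fails or succeeds.
\end{proof}

The next lemma is the only place in this section where random arrival times are used.

\begin{lemma}[Green Items Are Conserved]\label{lem:conserve}
$\E|P_{i+1}\cap J|\ge(1-\delta)^2\,\E|P_i\cap J|-\E[\loss_i]$.
\end{lemma}

\begin{proof}
Fix $e\in J$. Condition on all randomness except the arrival time, departure times and coins of $e$. This fixes a \emph{reference run}, on the input without $e$.

An item affects the samples, the bins and the outcomes of the rounds only if it is sampled or placed. Such an item is in no later pool. Hence, if $e\in P_{i+1}$, then the actual run agrees with the reference run through round $i$. Let $q_i$ be the conditional probability that $e\in P_i$, so that $q_1=w$.

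Suppose round $i$ fails in the reference run. Let $a$ be the fraction of $I_i$ during which $e$ would fit in that run. There are two disjoint ways for $e$ to be in $P_{i+1}$. It may be in $P_i$, avoid $T$, and not fit at time $\sigma_e$. Or it may arrive in $I_i$ at a time when it fits, and not be placed. So
\begin{equation}\label{eq:swap}
q_{i+1}=(1-\delta)\big((1-a)\,q_i+a\,w\big).
\end{equation}
If round $i$ succeeds in the reference run, then $q_{i+1}$ equals $(1-\delta)^2q_i$ minus the conditional probability that $e$ is counted in $\loss_i$.

By induction $q_i\le w$ for all $i$. So~\eqref{eq:swap} gives $q_{i+1}\ge(1-\delta)q_i$. Take expectations and sum over $e\in J$.
\end{proof}

\begin{lemma}[Gains Pay for Losses]\label{lem:pay}
$\E[\loss_i]\le 600R\ln n\cdot\E[\gain_i]+3R$.
\end{lemma}

\begin{proof}
Condition on the earlier rounds and let $p:=|P_i|$. Condition further on $T$ and on success. Let $u:=|(J\cap T')\setminus\Cov_{M-1}(T')|$. These $u$ items form a feasible set. Each of the $M-1$ bins of the maximizer therefore holds at least $u$ items, since otherwise we could replace its contents by this set. Hence $Mu\le|T'|$, and~\eqref{eq:loo} bounds the conditional expectation of $\loss_i$ by $p/M$.

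If $|T|\ge\delta p/2$, then $m\ge\delta p/(600\ln n)$, so $p/M\le600R\ln n\cdot\gain_i$. The event $|T|<\delta p/2$ contributes at most $p\,e^{-\delta p/8}\le3R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unknown}]
Lemma~\ref{lem:shrink} gives $\E|P_{R+1}|\le0.9^Rn+O(\log^2n)=O(\log^2 n)$. We have $\E|P_1\cap J|=wk$ and $(1-\delta)^{2R}\ge1/16$. So Lemmas~\ref{lem:conserve} and~\ref{lem:pay} give
\[
\frac{wk}{16}\le\E|P_{R+1}|+\sum_i\E[\loss_i]\le O(\log^2n)+600R\ln n\sum_i\E[\gain_i].
\]
Rearranging,
\[
k\le O(\log^3 n)+O(\log^4n)\cdot\frac1R\sum_i\E[\gain_i].
\]
Our algorithm accepts at least $\frac12+\frac1{2R}\sum_i\E[\gain_i]$ items in expectation, so it is $O(\log^4n)$-competitive for unit values. Lemma~\ref{lem:reduction} gives the general bound.
\end{proof}

\section{Byzantine Secretary for Known Constraints}\label{sec:known}

By Lemma~\ref{lem:reduction}, Theorem~\ref{thm:known} follows from its unit-value case. For each instance, fix a largest feasible green set $J$ and let $k=|J|$. We may assume $k\ge1$ and $n\ge3$.

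\subsection{Model and Notation}

Let $\eps:=10^{-4}$, let $\Lambda:=\lceil\log_2(100n)\rceil$, and let $C$ be a large integer constant. Split the time interval $[0,\eps]$ into $N:=C(\Lambda+1)$ equal \emph{windows}, and each window into $K:=\lceil n^2/\eps\rceil$ equal \emph{slots}. There are $S:=NK$ slots, each of length $h:=\eps/S$. Let $O_s$ be the first item to arrive in slot $s$, or $\bot$ if there is none. Let $H_s:=(O_1,\dots,O_{s-1})$.

Consider the deterministic algorithms that see only the symbols $O_s$ and may accept $O_s$ when it arrives. Add the algorithm that accepts just the first item of the input. This is a finite class. By the minimax theorem, it suffices to show the following: for every finitely supported prior on instances, some mixture of these algorithms accepts $\Omega(\bar k/\log n)$ items in expectation, where $\bar k:=\E[k]$. If $\bar k<\eps^{-2}\ln n$, then accepting the first item is enough. So fix a prior with $\bar k\ge\eps^{-2}\ln n$.

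Given the instance, draw $e_1,\dots,e_\ell$ independently and uniformly from $J$, where $\ell=\ell(k):=\lceil\eps^2k/\ln n\rceil$. Let $Z:=(k,e_1,\dots,e_\ell)$. Write $\PP$ and $\E$ for the joint law of the instance, the arrival times and $Z$. Define
\[
u_s(e):=\PP(O_s=e\mid H_s),\qquad x_s(e):=\PP(e\in J\mid Z,H_s).
\]

We also use the size-biased law $\QQ$. It reweights $\PP$ by $k/\bar k$ and draws one more uniform item $e_*$ of $J$. Thus, for any random function $\varphi$ on items,
\begin{equation}\label{eq:Q}
\E_{\QQ}[\varphi(e_*)]=\frac1{\bar k}\,\E\sum_{e\in J}\varphi(e).
\end{equation}
Conditioning $\QQ$ on $e_*=e$ is the same as conditioning $\PP$ on $e\in J$. Let $X_s:=x_s(e_*)$.

If $\xi_j(e)=\PP(e\in J\mid\mathcal A_j)$ for a filtration $(\mathcal A_j)$ not involving $e_*$, then
\begin{equation}\label{eq:super}
1/\xi_j(e_*)\ \text{ is a $\QQ$-supermartingale with respect to }(\mathcal A_j,e_*).
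\end{equation}
Indeed, $\E[1/\xi_{j+1}(e)\mid\mathcal A_j,\,e\in J]=\PP(\xi_{j+1}(e)>0\mid\mathcal A_j)/\xi_j(e)\le1/\xi_j(e)$.

\subsection{Algorithm for a Single Window}

The next lemma is self-contained. It turns a random feasible set into an online algorithm, given an envelope $z$ that is usually above the conditional marginals of the set and usually well below the arrival rates.

\begin{lemma}[Online Coupling]\label{lem:couple}
Let $J$ be a random nonempty member of $\cF$. Given $J$, let $e_*,e_1,\dots,e_\ell$ be independent uniform items of $J$, and let $\nu_j(e):=\PP(e_*=e\mid e_1,\dots,e_j)$. Let $O_1,\dots,O_K$ be a random sequence in $[n]\cup\{\bot\}$ with no repeated item, and let $u_s$ be the law of $O_s$ given the earlier symbols. Fix $z:[n]\to\mathbb R_{\ge0}$ and $\eta\in(0,1/2]$ with $\eta^2K\le1/400$. Define $U_s:=\{e\mid u_s(e)\ge400\eta z(e)\}$ and
\[
\beta:=\PP\Big(\max_{0\le j\le\ell}\nu_j(e_*)>z(e_*)\Big),\qquad \gamma:=\frac1K\sum_s\PP(e_*\notin U_s),
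\]
where $\gamma$ is computed with $e_*$ independent of $O$. Then an online algorithm that sees only $O$ can accept a feasible set of expected size at least
\[
\eta K\,\big(0.9-\eta K/\ell-2\beta-\gamma\big).
\]
\end{lemma}

\begin{proof}
Let $\hat\nu_j(e):=\nu_j(e)\cdot\one[\max_{i\le j}\nu_i(e)\le z(e)]$. For each $e$, this is a supermartingale with values in $[0,z(e)]$. Summing the identity $(b-a)^2=b^2-a^2+2a(a-b)$ along it gives
\begin{equation}\label{eq:qv}
\sum_{j<\ell}\E\big(\hat\nu_{j+1}(e)-\hat\nu_j(e)\big)^2
\le\E\hat\nu_\ell(e)^2+2z(e)\big(\hat\nu_0(e)-\E\hat\nu_\ell(e)\big)\le2z(e)\nu_0(e).
\end{equation}

\paragraph{The coupling.}
Draw $J,e_*,e_1,\dots,e_\ell$, and \emph{mark} each slot independently with probability $\eta$. Let $j=j(s)$ be the number of marks before slot $s$. Define
\[
a(e):=\eta\,\hat\nu_j(e)\,\one[e\in U_s]\quad\text{if }j<\ell,
\]
and $a:=0$ otherwise, with $a(\bot)=0$. Then $a\le u_s$, and its total mass satisfies $|a|\le\eta$. So $r:=(u_s-a)/(1-|a|)$ is a probability distribution. If $j<\ell$, slot $s$ is marked and $a(e_{j+1})>0$, set $O_s:=e_{j+1}$ and call this a \emph{hit}. Otherwise draw $O_s$ from $r$.

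The \emph{past} consists of the earlier marks, the earlier symbols and $e_1,\dots,e_j$. Given the past, $e_{j+1}$ has law $\nu_j$. So a hit with item $e$ has probability $a(e)$, and $O_s$ has law $a+(1-|a|)r=u_s$.

An online algorithm can therefore simulate this process. On seeing $O_s$, it draws the mark, the new sample if there is one, and the hit indicator from their conditional law given $O_s$ and the past. It accepts $O_s$ on a hit. The accepted items are distinct and are among $e_1,\dots,e_\ell$, so they form a feasible set.

Given the past, $e_*$ also has law $\nu_j$. Hence the probability of a hit in slot $s$ is
\begin{equation}\label{eq:hit}
\E|a|=\eta\,\PP\big(j(s)<\ell,\ \hat\nu_{j(s)}(e_*)>0,\ e_*\in U_s\big)
\ge\eta\big(1-\eta K/\ell-\beta-\PP(e_*\notin U_s)\big).
\end{equation}
Here $e_*$ and $O$ are dependent. To finish, we show that their joint law is within total variation distance $\beta+0.1$ of the product of their laws.

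\paragraph{One more sample is almost independent of the arrivals.}
Let $\nu'_j$ and $\hat\nu'_j$ be the values of $\nu_{j+1}$ and $\hat\nu_{j+1}$ when $e_{j+1}$ is replaced by $e_*$. Modify the process by cancelling a hit whenever $\nu'_j(e_{j+1})>z(e_{j+1})$, and drawing $O_s$ from $r$ instead. Exchanging the roles of $e_*$ and $e_{j+1}$ shows that the probability of any cancellation is at most
\[
\sum_{j<\ell}\PP\Big(\max_{i\le j}\nu_i(e_*)\le z(e_*)<\nu_{j+1}(e_*)\Big)\le\beta .
\]

In the modified process, condition on $e_*$ and the past, with $j<\ell$. Now $e_{j+1}$ has law $\nu'_j$, so a hit with item $e$ has probability $\hat a(e):=\eta\,\hat\nu'_j(e)\one[e\in U_s]$. The law $\hat u$ of $O_s$ satisfies
\[
\hat u-u_s=(\hat a-a)+(|a|-|\hat a|)\,r.
\]
We have $r\le2u_s$ and $\big||a|-|\hat a|\big|\le\eta$. Also $u_s(e)\ge400\eta z(e)$ on $U_s$. Therefore
\[
\KL(\hat u\,\|\,u_s)\le\sum_{o}\frac{(\hat u(o)-u_s(o))^2}{u_s(o)}
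\le\frac{\eta}{200}\sum_{e:\,z(e)>0}\frac{(\hat\nu'_j(e)-\hat\nu_j(e))^2}{z(e)}+4\eta^2 .
\]
If $j\ge\ell$, then $\hat u=u_s$.

The marks are independent of the samples, and the expected number of slots with a given value of $j(s)$ is at most $1/\eta$. By exchangeability, \eqref{eq:qv} holds with $\hat\nu'_j$ in place of $\hat\nu_{j+1}$ on its left side. So the expected divergences sum to at most $\frac1{100}+4\eta^2K\le\frac1{50}$. By the chain rule and convexity, this bounds the divergence of the modified law of $(e_*,O)$ from the product of the original laws of $e_*$ and $O$. Pinsker's inequality bounds the distance between them by $0.1$.

Thus $\frac1K\sum_s\PP(e_*\notin U_s)\le\gamma+\beta+0.1$ in the coupling. Summing~\eqref{eq:hit} proves the lemma.
\end{proof}

\subsection{Analysis}

We return to the prior and construct an envelope for each window. The first step shows that the arrival rates dominate the posterior marginals, even when $Z$ is revealed. This is the only place in this section where uniform arrival times are used.

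\begin{lemma}[Domination]\label{lem:dom}
$\displaystyle\frac1S\sum_s\QQ\big(u_s(e_*)<hX_s/15\big)\le10\eps$.
\end{lemma}

\begin{proof}
Let $v_s(e):=\PP(O_s=e\mid Z,H_s)$. The sum $\sum_s\E\KL(v_s\|u_s)$ is the mutual information between $Z$ and $O$. It is at most the entropy of $Z$, which is at most
\[
\ln n+\E[\ell]\ln n\le2\ln n+\eps^2\bar k\le3\eps^2\bar k.
\]
The divergence is a sum of nonnegative terms $v\ln(v/u)-v+u$, and such a term is at least $v$ when $v\ge7.5u$. By~\eqref{eq:Q},
\[
\QQ\Big(v_s(e_*)\ge\tfrac{hX_s}{2},\ u_s(e_*)<\tfrac{hX_s}{15}\Big)
\le\frac1{\bar k}\,\E\sum_e\frac{2v_s(e)}{h}\one[v_s(e)\ge7.5u_s(e)]
\le\frac{2\,\E\KL(v_s\|u_s)}{h\bar k}.
\]
Since $Sh=\eps$, the right side averages to at most $6\eps$ over $s$.

Let $B_s$ be the event that $e_*$ arrives before slot $s$ or another item arrives in slot $s$. The average of $\QQ(B_s)$ is at most $\eps+n/S\le2\eps$. Condition on the instance, $Z$, $e_*$, all other arrival times, and the event that $e_*$ has not arrived before slot $s$. This determines $H_s$ and $B_s$, and $e_*$ arrives in slot $s$ with probability at least $h$. Therefore
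\[
v_s(e_*)\ge X_s\cdot\QQ(O_s=e_*\mid Z,H_s,e_*)\ge hX_s\big(1-\QQ(B_s\mid Z,H_s,e_*)\big).
\]
By Markov's inequality, $\QQ(v_s(e_*)<hX_s/2)\le2\QQ(B_s)$. This averages to at most $4\eps$.
\end{proof}

Let $s_i$ be the first slot of window $i$, and let $\mathcal Y:=\{0,2^{-\Lambda},\dots,\frac12,1\}$. Define $Y_i$ to be the largest element of $\mathcal Y$ that is at most $\min_{s_i\le s\le S}X_s$. Then $Y_1\le\dots\le Y_N$.

The \emph{envelope} $y_i(e)$ is the largest $y\in\mathcal Y$ such that
\[
\QQ(Y_i\ge y\mid H_{s_i},\,k,\,e_*=e)\ge1/100 .
\]
It is a function of $H_{s_i}$, $k$ and $e$. We set it to $0$ if the conditioning event is null.

\begin{lemma}[The Envelope Is Above the Marginals]\label{lem:above}
Let $\xi_j(e):=\PP(e\in J\mid H_{s_i},k,e_1,\dots,e_j)$. Then
\[
\QQ\Big(\max_{0\le j\le\ell}\xi_j(e_*)>200\,y_i(e_*)\Big)\le0.03 .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:super}, $1/X_s$ is a $\QQ$-supermartingale. By~\eqref{eq:Q}, $\E_\QQ[1/X_1]\le n$. The maximal inequality gives $\QQ(Y_i=0)\le n2^{-\Lambda}\le0.01$. The definition of $y_i$ gives $\QQ(Y_i>y_i(e_*))\le0.01$. Outside these two events, $X_s<2y_i(e_*)$ for some $s\ge s_i$.

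Since $\xi_\ell(e_*)=X_{s_i}$, the reciprocals of $\xi_0(e_*),\dots,\xi_\ell(e_*),X_{s_i+1},\dots,X_S$ form a single supermartingale. Stop at the first $j$ with $\xi_j(e_*)>200y_i(e_*)$. By the maximal inequality, the sequence later falls below $2y_i(e_*)$ with conditional probability at most $0.01$.
\end{proof}

Let $\Xi:=(k,e_*,Y_1,\dots,Y_N)$. Let $\QQ_i$ be the law under $\QQ$ of $\Xi$, $H_{s_i}$ and the symbols of window $i$. Let $\QQ_i^\perp$ be the law in which $(\Xi,H_{s_i})$ is drawn from $\QQ$, and the symbols of window $i$ are then drawn from $\PP(\cdot\mid H_{s_i})$.

\begin{lemma}[The Envelope Is Below the Arrival Rates]\label{lem:below}
\[
\frac1S\sum_{i=1}^N\ \sum_{s\text{ in window }i}\QQ_i^\perp\big(u_s(e_*)<h\,y_i(e_*)/15\big)\le0.11 .
\]
\end{lemma}

\begin{proof}
Since $(Y_i)$ is nondecreasing, $\Xi$ takes at most $n^2\binom{N+\Lambda+1}{\Lambda+1}$ values. Also $\QQ(O)\le n\,\PP(O)$ for every outcome of $O=(O_1,\dots,O_S)$. By the chain rule,
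\[
\sum_i\KL(\QQ_i\|\QQ_i^\perp)=\E_\QQ\ln\frac{\QQ(O\mid\Xi)}{\PP(O)}
\le\E_\QQ\ln\frac n{\QQ(\Xi)}\le(\Lambda+1)\big(4+\ln(C+1)\big).
\]
Let $\Delta_i$ be the total variation distance between $\QQ_i$ and $\QQ_i^\perp$. Pinsker's and Jensen's inequalities give
\[
\frac1N\sum_i\Delta_i\le\sqrt{\frac{4+\ln(C+1)}{2C}}\le\eps
\]
when $C$ is large enough.

Under $\QQ_i^\perp$, given $(H_{s_i},k,e_*)$, the variable $Y_i$ is independent of the symbols of window $i$. It is at least $y_i(e_*)$ with conditional probability at least $1/100$. For $s$ in window $i$ we have $Y_i\le X_s$, so
\[
\tfrac1{100}\,\QQ_i^\perp\big(u_s(e_*)<\tfrac{h y_i(e_*)}{15}\big)
\le\QQ_i^\perp\big(u_s(e_*)<\tfrac{hY_i}{15}\big)
\le\QQ\big(u_s(e_*)<\tfrac{hX_s}{15}\big)+\Delta_i .
\]
By Lemma~\ref{lem:dom}, the right side averages to at most $11\eps=0.0011$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
The algorithm picks a uniformly random window $i$ and observes $H:=H_{s_i}$. It draws $k'$ from the posterior law of $k$ given $H$. It then runs the algorithm of Lemma~\ref{lem:couple} on the symbols of window $i$, whose law is $\PP(\cdot\mid H)$. The random set has the law of $J$ given $H$ and $k=k'$. The parameters are
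\[
\ell=\ell(k'),\qquad z=\frac{200\,y_i}{k'},\qquad\eta=\frac{hk'}{1.2\cdot10^6},
\]
with $y_i$ evaluated at $(H,k')$. Then $\nu_j=\xi_j/k'$ and $400\eta z=hy_i/15$. Moreover,
\[
\eta K=\frac{\eps k'}{1.2\cdot10^6N},\qquad \eta^2K\le\frac{n^2}{K}\le\frac1{400},\qquad \frac{\eta K}{\ell}\le\frac{\ln n}{120N}\le0.01 .
\]
The expected number of accepted items is therefore at least
\[
\frac{\eps}{1.2\cdot10^6N}\;\E\big[k'\,(0.89-2\beta-\gamma)\big],
\]
where $\beta$ and $\gamma$ are functions of $(i,H,k')$.

Weighting $(H,k')$ by $k'/\bar k$ gives the law of $(H,k)$ under $\QQ$. Given $(H,k)$, the set $J$ and its samples have the same law under $\PP$ and $\QQ$. So Lemmas~\ref{lem:above} and~\ref{lem:below} say that $\E[k'\beta]\le0.03\bar k$ and $\E[k'\gamma]\le0.11\bar k$. The algorithm thus accepts $\Omega(\bar k/N)=\Omega(\bar k/\log n)$ items in expectation. The minimax theorem and Lemma~\ref{lem:reduction} complete the proof.
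\end{proof}

\section{Lower Bounds for Known Constraints}\label{sec:lower}

We fix one constraint and give a distribution over instances on which every deterministic algorithm does badly.

\subsection{The Instance}

Let $D$ be a large even integer. Set $L:=\lfloor D/\log_2D\rfloor$, $q:=D^4$, and $k_c:=D^{4c}$ for $c\in[L]$. There are $2^{D-1}$ identical \emph{groups} of items. A group has an item $(c,i,a)$ for each \emph{class} $c\in[L]$, \emph{position} $i\in[k_c]$ and \emph{symbol} $a\in[q]$. There are at most $2^{6D}$ items in all. After padding with worthless items, we may take $D=\Theta(\log n)$.

An \emph{assignment} is a tuple $\sigma=(\sigma_1,\dots,\sigma_L)$ with $\sigma_c\in[q]^{k_c}$. Its \emph{$c$-prefix} is $\sigma_{<c}:=(\sigma_1,\dots,\sigma_{c-1})$.

\begin{claim}\label{clm:code}
One can choose a set $C_c(\pi)\subseteq[k_c]$ of size $k_c/2$ for every $c$-prefix $\pi$, so that the sets of any $3D^2$ distinct $c$-prefixes have fewer than $k_c/D^2$ common positions.
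\end{claim}

\begin{proof}
Choose the sets independently and uniformly. The number of $c$-prefixes is at most $q^{2k_c/D^4}\le2^{k_c/(2D^2)}$. A given set of $k_c/D^2$ positions lies in $3D^2$ given sets with probability at most $2^{-3k_c}$. So the probability of failure is at most $2^{k_c}\cdot2^{3k_c/2}\cdot2^{-3k_c}<1$.
\end{proof}

A set of two or more items is feasible if it lies in one group and, for some assignment $\sigma$, is contained in
\[
\{(c,i,\sigma_c(i))\mid c\in[L],\ i\in C_c(\sigma_{<c})\}.
\]

In each group, every pair $(c,i)$ independently draws a uniform symbol $a$ and a uniform time. The item $(c,i,a)$ is \emph{active}, has value $1/k_c$, and arrives at that time, subject to the following cancellations.

Split $[0,1]$ into $D$ equal \emph{phases}. Let $A_1$ be the set of all groups, and let $A_{j+1}$ be a uniformly random half of $A_j$. Then $A_D$ is a single group. An active item is \emph{cancelled} if its time is in phase $j$ and its group is not in $A_j$. Cancelled and inactive items have value $0$ and arrive at time $1$.

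The active items of the group in $A_D$ are green, and all other items are red. The green times are independent and uniform, and are independent of everything the adversary chooses, as the model requires. The assignment formed by the green symbols yields half the value of each class. So $\OPT\ge L/2-1$.

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a deterministic algorithm, and reveal $A_j$ to it at the start of phase $j$. Its first acceptance of positive value commits it to a group $g$, in some phase $j$. Let $\phi$ be the number of phases $j'\ge j$ with $g\in A_{j'}$, or $0$ if there is no such acceptance. The future halvings are independent of what the algorithm has seen, so $\E[\phi]\le2$.

Split each phase into $L$ equal \emph{steps}. Let $\mathcal E$ be the event that, for every group, class $c$ and step, at most $2k_c/(DL)$ positions of that group and class have their times in that step. Each such count has mean at least $D^2$. So $\mathcal E$ fails with probability at most $2^DDL^2e^{-D^2/3}=o(1/D^2)$.

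Call class $c$ \emph{engaged} once the algorithm has accepted $k_c/D^2$ active items of that class. Let $c^\circ$ be the largest engaged class, or $0$ if there is none. It never decreases. We split the accepted items according to how their class $c$ compares with $c^\circ$ just before their acceptance.

\paragraph{Case 1: $c>c^\circ$.}
Class $c$ is not yet engaged. These items have total value at most $1/D^2$ per class, and at most $1/D$ overall.

\paragraph{Case 2: $c<c^\circ$.}
By Claim~\ref{clm:code}, fewer than $3D^2$ choices of $\sigma_{<c^\circ}$ are consistent with the accepted items. An arriving item of class $c$ has a fresh uniform symbol, so it can be accepted with probability at most $3D^2/q$. The active items of $g$ have total value $L$. This case contributes at most $3L/D^2\le3/D$ in expectation.

\paragraph{Case 3: $c=c^\circ$.}
The algorithm collects value during at most $\phi L$ steps. Since $c^\circ$ is monotone, at most $\phi L+L$ pairs (step, $c^\circ$) occur. On $\mathcal E$, each pair yields value at most $2/(DL)$. This case contributes at most $2(\E[\phi]+1)/D+L\cdot\PP(\mathcal E\text{ fails})\le7/D$ in expectation.

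\medskip
The algorithm gets expected value at most $11/D$, while $\OPT\ge L/2-1$. So its ratio is $\Omega(DL)=\Omega(\log^2n/\log\log n)$.

For unit values, keep only class $1$, drop the symbols, and call a set feasible if it lies in one group. Cancelled items do not arrive. Then $k=D^4$, and on $\mathcal E$ the algorithm accepts at most $2\phi k/D$ items. So its ratio is $\Omega(D)=\Omega(\log n)$.
\end{proof}

\appendix

\section{Useful Prior Results}

We use the following standard facts; see~\cite{BLM13,CT06} for the concentration and information inequalities.

\begin{itemize}
\item \emph{Chernoff bounds.} Let $X$ be a sum of independent Bernoulli variables. If $\E X\le\mu$, then $\PP(X\ge2\mu)\le e^{-\mu/3}$. If $\E X=\mu$, then $\PP(X\le\mu/2)\le e^{-\mu/8}$.
\item \emph{Efron--Stein inequality.} Let $F$ be a function of independent variables, and let $F^{(i)}$ be its value after resampling the $i$th one. Then $\mathrm{Var}(F)\le\frac12\sum_i\E(F-F^{(i)})^2$.
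\item \emph{Maximal inequality.} A nonnegative supermartingale $(M_j)$ satisfies $\PP(\max_jM_j\ge\lambda)\le\E[M_0]/\lambda$.
\item \emph{Divergence.} The divergence $\KL(p\|p')$ is convex, satisfies the chain rule, and is at most $\sum_o(p(o)-p'(o))^2/p'(o)$. Pinsker's inequality bounds the total variation distance by $\sqrt{\KL(p\|p')/2}$.
\item \emph{Minimax theorem.} Consider a zero-sum game with bounded payoffs in which the maximizer has finitely many pure strategies. If the maximizer can get a nonnegative payoff against each finitely supported mixture of the opponent's strategies, then one mixed strategy does so against all of them.
\end{itemize}

\section{Missing Proofs from Section~\ref{sec:unknown}}\label{sec:reduction}

The proof combines the rough scale estimate of~\cite{BGSZ20} with the supporting-price decomposition of~\cite{Dob07,RS17}.

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
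For $\theta>0$, define the downward-closed family
\[
\cF_\theta:=\{S\in\cF\mid f(A)\ge\theta|A|\text{ for all }A\subseteq S\}.
\]
With probability $1/2$, accept a uniformly random item. Otherwise let $\hat v$ be the largest singleton value seen in $[0,\frac12]$, and stop if there is no positive one. Choose $\theta$ uniformly among the $O(\log n)$ powers of two in $[\hat v/(4n^2),\hat v]$. Run the unit-value algorithm for $\cF_\theta$ during $(\frac12,1]$, discarding items of singleton value below $\theta$. If $f$ is additive, then $\cF_\theta$ agrees with $\cF$ on the remaining items, so a known constraint stays known.

Assume $\OPT>0$. If some item has value at least $n\OPT$, the first option earns $\OPT$ in expectation. So assume that there is no such item.

Let $S_{-1}$ attain $\OPT$. Let $\theta_0$ be the power of two in $(\OPT/(4n),\OPT/(2n)]$, and let $\theta_j:=2^j\theta_0$. For $j\ge0$, let $S_j$ maximize $f(S)-\theta_j|S|$ over $S\subseteq S_{j-1}$. For $A\subseteq S_j$, subadditivity and maximality give
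\[
f(A)\ge f(S_j)-f(S_j\setminus A)\ge\theta_j|A|.
\]
Hence $S_j\in\cF_{\theta_j}$, and $S_j=\emptyset$ once $\theta_j>f(\{\gmax\})$. Maximality also gives $f(S_{j-1})-f(S_j)\le\theta_j|S_{j-1}|$. Summing over $j$,
\[
\OPT\le\theta_0n+2\sum_{j\ge0}\theta_j|S_j|,\qquad\text{so}\qquad\sum_{j\ge0}\theta_j|S_j|\ge\OPT/4 .
\]

Suppose $\gmax$ arrives in $[0,\frac12]$. Then $f(\{\gmax\})\le\hat v\le n\OPT$, so every $\theta_j$ with $S_j\ne\emptyset$ is a candidate for $\theta$. Given the first half of the input, the remaining green items arrive independently and uniformly in $(\frac12,1]$. So if $\theta=\theta_j$, the expected value is at least $\theta_j/\rho$ times the number of items of $S_j$ that arrive in $(\frac12,1]$. For each $e\in S_j$, the probability that $\gmax$ arrives in the first half and $e$ in the second is $1/4$. Summing over $j$ gives expected value $\Omega(\OPT/(\rho\log n))$.
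\end{proof}

\begin{thebibliography}{AGMS22}
\small

\bibitem[AAFL96]{AAFL96} B.~Awerbuch, Y.~Azar, A.~Fiat and T.~Leighton. Making commitments in the face of uncertainty: How to pick a winner almost every time. In \emph{STOC}, 1996.

\bibitem[AGMS22]{AGMS22} C.~J.~Argue, A.~Gupta, M.~Molinaro and S.~Singla. Robust secretary and prophet algorithms for packing integer programs. In \emph{SODA}, 2022. arXiv:2112.12920.

\bibitem[BFL06]{BFL06} Y.~Bartal, A.~Fiat and S.~Leonardi. Lower bounds for on-line graph problems with application to on-line circuit and optical routing. \emph{SIAM J. Comput.}, 36(2), 2006.

\bibitem[BGSZ20]{BGSZ20} D.~Bradac, A.~Gupta, S.~Singla and G.~Zuzic. Robust algorithms for the secretary problem. In \emph{ITCS}, 2020. arXiv:1911.07352.

\bibitem[BIK07]{BIK07} M.~Babaioff, N.~Immorlica and R.~Kleinberg. Matroids, secretary problems, and online mechanisms. In \emph{SODA}, 2007.

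\bibitem[BLM13]{BLM13} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[Cla95]{Cla95} K.~L.~Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM}, 42(2), 1995.

\bibitem[CT06]{CT06} T.~M.~Cover and J.~A.~Thomas. \emph{Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem[Dob07]{Dob07} S.~Dobzinski. Two randomized mechanisms for combinatorial auctions. In \emph{APPROX}, 2007.

\bibitem[GKRS20]{GKRS20} P.~Garg, S.~Kale, L.~Rohwedder and O.~Svensson. Robust algorithms under adversarial injections. In \emph{ICALP}, 2020.

\bibitem[GSW25]{GSW25} R.~Ghuge, S.~Singla and Y.~Wang. Single-sample and robust online resource allocation. arXiv:2505.02963, 2025.

\bibitem[KM20]{KM20} T.~Kesselheim and M.~Molinaro. Knapsack secretary with bursty adversary. In \emph{ICALP}, 2020.

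\bibitem[KRTV14]{KRTV14} T.~Kesselheim, K.~Radke, A.~T\"onnis and B.~V\"ocking. Primal beats dual on online packing LPs in the random-order model. In \emph{STOC}, 2014.

\bibitem[RS17]{RS17} A.~Rubinstein and S.~Singla. Combinatorial prophet inequalities. In \emph{SODA}, 2017.

\bibitem[RS26]{RS26} A.~Rubinstein and S.~Singla. Secretary, prophet, and stochastic probing via big-decisions-first. arXiv:2604.00437, 2026.

\bibitem[Rub16]{Rub16} A.~Rubinstein. Beyond matroids: Secretary problem and prophet inequality with general constraints. In \emph{STOC}, 2016.

\bibitem[Zha26]{Zha26} H.~Zhang. Tight bounds for downward-closed prophet and secretary problems. arXiv:2611.16880, 2026.

\end{thebibliography}

\end{document}
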